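\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\MSTD}{MSTD}
\DeclareMathOperator{\trace}{trace}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Zm}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Zhao's Count of MSTD Sets \\ in Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A subset $A$ of a finite abelian group is called MSTD if $\abs{A+A} > \abs{A-A}$. We give a short, self-contained proof of Zhao's asymptotic formulas for the number of such sets. One elementary insertion argument replaces both the Kahn--Zhao theorem on independent sets and the case analysis of the original proof. In even order, the argument covers all groups except the elementary abelian 2-groups, which have no MSTD sets.
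\end{abstract}

\section{Introduction} \label{sec:intro}

For a finite subset $A$ of an abelian group $G$, write
\[
	A + A = \{a + b : a, b \in A\}, \qquad A - A = \{a - b : a, b \in A\}.
\]
We say that $A$ has \emph{more sums than differences}, or is an MSTD set, if $\abs{A+A} > \abs{A-A}$. The collection of these sets is denoted by $\MSTD(G)$.

Martin and O'Bryant \cite{MO} proved that a positive proportion of the subsets of a long interval of integers are MSTD. In finite abelian groups such sets are much rarer. Nathanson \cite{Na} found $(1 - o(1))2^n$ of them in $\Zm n \times \Zm 2$, and Zhao \cite{Zhao} then determined their number asymptotically in most groups. Our purpose is to give a simpler proof of Zhao's theorem, which we state with a weaker hypothesis in the even case. Here $\vphi = (1+\sqrt5)/2$, and $\sim$ indicates that the ratio of the two sides tends to 1.

\begin{theorem} \label{thm:main}
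Suppose that $G_1, G_2, \dots$ are finite abelian groups whose orders tend to infinity.
\begin{enumerate}
	\item (Even case) Assume that the number $k_n$ of elements of order 2 in $G_n$ satisfies $0 < k_n < \abs{G_n} - 1$ for all large $n$. Then
	\[
		\abs{\MSTD(G_n)} \sim k_n \cdot 3^{\abs{G_n}/2}.
	\]
	\item (Odd case) Assume that each $G_n$ has odd order, and that only $o(\abs{G_n})$ of its elements have order less than $\log_\vphi \abs{G_n}$. Then
	\[
		\abs{\MSTD(G_n)} \sim \frac12 \abs{G_n} \vphi^{\abs{G_n}}.
	\]
\end{enumerate}
\end{theorem}

In place of $k_n < \abs{G_n} - 1$, Zhao assumes the stronger condition $\limsup k_n/\abs{G_n} < 1 - \frac12 \log_3 7 = 0.114\ldots$. Our condition cannot be relaxed: if every nonzero element has order 2, then $A + A = A - A$ for all $A$. Here is an example in which nearly half of the elements have order 2.

\begin{corollary}
As $r \to \infty$, we have $\abs{\MSTD(\Zm 4 \times (\Zm 2)^r)} \sim 2^{r+1} \cdot 3^{2^{r+1}}$.
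\end{corollary}

The difficulty in Theorem~\ref{thm:main} is the lower bound. Zhao obtains it by inclusion--exclusion, and so has to count the sets that miss two differences, or a difference and a sum. These are the independent sets of certain \emph{forbiddance graphs}. Some of the graphs are decomposed into edges, 4-cycles, ladders and prisms, whose independent sets are then counted or bounded. For two differences in a group of odd order, he applies the Kahn--Zhao theorem \cite{Kahn, Zhao:indep} on the number of independent sets in a regular graph. The resulting growth rates are then compared with that of the main term.

Several later papers treat related problems. Penman and Wells \cite{PW} classified the finite abelian groups that contain MSTD sets, and extended Zhao's asymptotics to sums of distinct elements.\footnote{We have seen only the abstract of \cite{PW}, and claim no priority for the weaker hypothesis in the even case.} Miller and Vissuet \cite{MV} showed that almost all subsets of a large finite group, abelian or not, have equally many sums and differences. Amit et al.\ \cite{Amit} recently compared the numbers of the two kinds of exceptions. They too use forbiddance graphs, together with the extension of the Kahn--Zhao theorem to irregular graphs \cite{SSSZ}.

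Our proof needs no information about the structure of these graphs. Given a set that misses the difference $d$, we insert a pair with a prescribed sum or difference, and delete the at most four elements that conflict with it. This operation shows directly that almost all sets missing $d$ miss nothing else except $-d$. It treats sums and differences, and groups of both parities, in the same way.

The upper bound and the evaluation of the main term follow \cite{Zhao}, and we include their proofs. The plan of fixing a missing difference and showing that the sum set is usually the whole group goes back to \cite{Na}. The insertion is an instance of a standard local modification technique, known in percolation theory as a finite energy argument (see \cite{NS}). Our contribution is to observe that it gives all the error estimates needed for the lower bound.

Section~\ref{sec:bounds} places $\abs{\MSTD(G)}$ between two sums. In Section~\ref{sec:forbidden} we compute the terms of the larger sum and compare them with the terms of the smaller one. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:estimating}, and Section~\ref{sec:remarks} collects some remarks.

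\section{Upper and lower bounds} \label{sec:bounds}

From now on $G$ is an abelian group of order $N \geq 3$. For nonzero $d \in G$, define
\begin{align*}
	\cF_d &= \{A \subset G : d \notin A - A\}, \\
	\cM_d &= \bigl\{A \subset G : A + A = G, \ A - A = G \setminus \{d, -d\}\bigr\}.
\end{align*}
Then $\cM_d \subset \cF_d$, and both collections are unchanged when $d$ is replaced by $-d$. Let $G'$ consist of one element from each of the sets $\{d, -d\}$ with $d \neq 0$.

The difference set of an MSTD set contains $0$ and is not all of $G$, so every MSTD set lies in some $\cF_d$. In the other direction, every member of $\cM_d$ is MSTD. Its difference set determines $\{d, -d\}$, so the collections $\cM_d$ with $d \in G'$ are disjoint. Hence
\begin{equation} \label{eq:sandwich}
	\sum_{d \in G'} \abs{\cM_d} \leq \abs{\MSTD(G)} \leq \sum_{d \in G'} \abs{\cF_d}.
\end{equation}

\section{Sets with a forbidden difference} \label{sec:forbidden}

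Throughout this section, $d$ is a fixed nonzero element of $G$.

\subsection{The exact count}

The following formula appears in \cite{Zhao}. It comes from the classical count of the independent sets of a cycle \cite{PT}.

\begin{lemma} \label{lem:count}
If $d$ has order $\ell$, then
\[
	\abs{\cF_d} = \bigl(\vphi^\ell + (-\vphi)^{-\ell}\bigr)^{N/\ell} = \vphi^N \bigl(1 + (-1)^\ell \vphi^{-2\ell}\bigr)^{N/\ell}.
\]
\end{lemma}

\begin{proof}
The condition $d \notin A - A$ applies separately to each of the $N/\ell$ cosets $\{x, x+d, \dots, x + (\ell-1)d\}$. On one coset, it says that the indicator function of $A$ is a binary word of length $\ell$ with no two cyclically consecutive ones. There are $\trace T^\ell$ such words, where $T = \left(\begin{smallmatrix} 1 & 1 \\ 1 & 0 \end{smallmatrix}\right)$, and the eigenvalues of $T$ are $\vphi$ and $-1/\vphi$.
\end{proof}

\subsection{Inserting a pair}

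By a \emph{pair} we mean a set $\{x, y\} \subset G$, where $x = y$ is allowed.

\begin{lemma} \label{lem:insert}
Let $P_1, \dots, P_m$ be disjoint pairs, each belonging to $\cF_d$. Then at most $(63/64)^m \abs{\cF_d}$ members of $\cF_d$ have none of $P_1, \dots, P_m$ as a subset.
\end{lemma}

\begin{proof}
Let $\cB_j = \{A \in \cF_d : P_i \not\subset A \text{ for all } i \leq j\}$, so that $\cB_0 = \cF_d$. Fix $j$ with $1 \leq j \leq m$, and for $A \in \cB_{j-1}$ put
\[
	A' = \bigl(A \setminus (P_j + \{d, -d\})\bigr) \cup P_j.
\]
Neither $A$ nor $P_j$ has two elements differing by $d$, and we have deleted the elements of $A$ that differ by $\pm d$ from an element of $P_j$. So $A' \in \cF_d$. The added elements lie outside $P_1, \dots, P_{j-1}$, so $A'$ still contains none of these pairs, but it does contain $P_j$. Thus $A' \in \cB_{j-1} \setminus \cB_j$.

The sets $A$ and $A'$ agree outside $P_j + \{0, d, -d\}$, which has at most six elements. The map $A \mapsto A'$ is therefore at most $2^6$-to-one, and
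\[
	\abs{\cB_{j-1}} \leq 64 \bigl(\abs{\cB_{j-1}} - \abs{\cB_j}\bigr).
\]
This says that $\abs{\cB_j} \leq \frac{63}{64} \abs{\cB_{j-1}}$, and the lemma follows by induction.
\end{proof}

\subsection{Missing a sum or another difference}

Put $\eps_N = 2N (63/64)^{N/6}$, and note that $\eps_N \to 0$ as $N \to \infty$.

\begin{lemma} \label{lem:typical}
Suppose either that $N$ is odd, or that $d$ has order 2 and $\{x \in G : 2x = 0\}$ is a proper subgroup of $G$. Then $\abs{\cM_d} \geq (1 - \eps_N) \abs{\cF_d}$.
\end{lemma}

\begin{proof}
A set in $\cF_d \setminus \cM_d$ misses a difference $e \neq \pm d$ or a sum $s$. There are fewer than $2N$ such differences and sums. By Lemma~\ref{lem:insert} and a union bound, it suffices to find, for each of them, at least $N/6$ disjoint pairs in $\cF_d$ that produce it.

For a difference $e \neq \pm d$, all the pairs $\{x, x+e\}$ belong to $\cF_d$. Such a pair meets $\{y, y+e\}$ only if $y \in \{x - e, x, x+e\}$, so a greedy choice gives at least $N/3$ disjoint pairs.

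For a sum $s$, the pairs $\{x, s-x\}$ partition $G$, and $\{x, s-x\} \in \cF_d$ unless $2x = s \pm d$. If $N$ is odd, this excludes two values of $x$. Otherwise $s + d = s - d$, and the excluded values lie in one coset of a proper subgroup. In either case at least $N/3$ values of $x$ remain, and they give at least $N/6$ disjoint pairs.
\end{proof}

\section{Estimating the number of MSTD sets} \label{sec:estimating}

We now prove Theorem~\ref{thm:main} by substituting Lemmas~\ref{lem:count} and~\ref{lem:typical} into \eqref{eq:sandwich}.

\subsection{Even case}

Suppose that $G$ has $k$ elements of order 2, where $0 < k < N-1$. Each such element $d$ lies in $G'$, satisfies the hypothesis of Lemma~\ref{lem:typical}, and has $\abs{\cF_d} = 3^{N/2}$. Every other $d \in G'$ has order at least 3, so Lemma~\ref{lem:count} gives
\[
	\abs{\cF_d} \leq \vphi^N (1 + \vphi^{-6})^{N/3} = (\vphi^3 + \vphi^{-3})^{N/3} = 20^{N/6}.
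\]
Since $3^{N/2} = 27^{N/6}$, it follows from \eqref{eq:sandwich} that
\[
	1 - \eps_N \leq \frac{\abs{\MSTD(G)}}{k \cdot 3^{N/2}} \leq 1 + N \left(\frac{20}{27}\right)^{N/6}.
\]
Both bounds tend to 1 as $N \to \infty$, which proves the even case.

\subsection{Odd case}

Suppose that $N$ is odd. Then $\abs{G'} = (N-1)/2$. Every $d \in G'$ has odd order $\ell$, so $\abs{\cF_d} \leq \vphi^N$ by Lemma~\ref{lem:count}. If $\ell \geq \log_\vphi N$, the same lemma and Bernoulli's inequality give
\[
	\abs{\cF_d} \geq \vphi^N (1 - N^{-2})^N \geq \vphi^N (1 - N^{-1}).
\]
Let $\delta$ be the proportion of elements of $G$ whose order is less than $\log_\vphi N$. These elements include $0$, so the last estimate applies to $(1 - \delta)N/2$ elements of $G'$. By \eqref{eq:sandwich} and Lemma~\ref{lem:typical},
\[
	(1 - \eps_N)(1 - N^{-1})(1 - \delta) \leq \frac{\abs{\MSTD(G)}}{\frac12 N \vphi^N} \leq 1.
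\]
Along the sequence $G_n$ we have $N \to \infty$ and $\delta \to 0$, so Theorem~\ref{thm:main} is proved. \qed

\section{Remarks and further questions} \label{sec:remarks}

The lower bounds above count only members of the collections $\cM_d$. So, under the hypotheses of Theorem~\ref{thm:main}, almost every MSTD set has $A + A = G$ and misses exactly one difference in the even case, and exactly two in the odd case. This is also implicit in \cite{Zhao}. The cost of our shorter argument is in the error term: $\eps_N$ is exponentially small, but for cyclic groups, for example, Zhao's estimates give a better exponent.

In the odd case, the hypothesis on the orders of elements was used only to evaluate $\sum_d \abs{\cF_d}$. It cannot simply be dropped. For $G = (\Zm 3)^r$, the bounds \eqref{eq:sandwich} and Lemmas~\ref{lem:count} and~\ref{lem:typical} give $\abs{\MSTD(G)} \sim \frac12 N \cdot 4^{N/3}$ as $r \to \infty$, and $4^{1/3} < \vphi$.

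The proof also applies when only sums of distinct elements are counted, as in \cite{PW}. In Lemma~\ref{lem:typical} we must then exclude the solutions of $2x = s$ as well. At least $N/3$ values of $x$ still remain if $N \geq 5$ is odd, or if $d$ has order 2 and $\{x : 2x = 0\}$ has index at least 3. With this condition on the index added in the even case, both formulas of Theorem~\ref{thm:main} hold unchanged.

Finally, the proof of Lemma~\ref{lem:insert} uses only that each element conflicts with at most two others, so it remains valid in nonabelian groups. It would be interesting to know whether it can also shorten the analysis of product and quotient sets in \cite{Amit}.

\end{document}
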